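\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{num}{7pt}{7pt}{\itshape}{}{}{.}{ }{(\textbf{#2}) \textsc{#1}}
\theoremstyle{num}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}(\textbf{\thetheorem}) }
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathtt{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rem}{rem}

\title{Tonal partition algebras: a short approach to their representation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $l,n\in\N$ let $P^l_n$ be the tonal partition algebra with parameter $\delta$. We give short proofs of the theorems of Ahmed, Martin and Mazorchuk on its standard modules: generic semisimplicity, unitriangularity, the highest weight property, the tower property and the branching rules. We let vertices carry charges in $\Z/l$, and use one explicit idempotent for each charged set. No Gram determinant, cellular basis, chain of ideals or reciprocity law is needed, and nothing is assumed about the representations of the ordinary partition algebra. The same argument shrinks the highest weight order, and determines exactly when $P^l_n$ is semisimple for $l\geq 2$.
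\end{abstract}

\section{Introduction}

Let $K$ be a commutative ring, let $\delta\in K$, and let $l,n\geq1$. The partition algebra \cite{Martin94} has as basis the set partitions of two rows of $n$ vertices. The \emph{tonal partition algebra} $P^l_n$ is spanned by those in which every part has equally many vertices, modulo $l$, in the two rows. It arose in Tanabe's work on complex reflection groups \cite{Tanabe}, and its semisimple representations were studied by Kosuda \cite{Kosuda} and Orellana \cite{Orellana}.

For $\mathbf m\in\N_0^l$ put $r_{\mathbf m}=\sum_i i\,m_i$, and set
\[
\gamma^{l,n}=\{\mathbf m\in\N_0^l \;:\; n-r_{\mathbf m}\in l\N_0\}.
\]
The \emph{type} of an $l$-tuple $\mu=(\mu^1,\dots,\mu^l)$ of integer partitions is $(|\mu^1|,\dots,|\mu^l|)$. Let $\Lambda^{l,n}$ be the set of tuples with type in $\gamma^{l,n}$. Ahmed, Martin and Mazorchuk \cite{AMM} constructed standard modules $\Delta^n_\mu$, $\mu\in\Lambda^{l,n}$, over $\Z[\delta]$, and proved the five results listed below. Their argument passes through a poset of ideals, an axiomatic theory of `cores', Gram determinants, the semisimplicity of a quotient algebra, and Brauer--Humphreys reciprocity.

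Parts of this theory can be reached in other ways. The algebra is cellular \cite{Scrimshaw} (cf.\ \cite{Wilcox}). The theory of Graham and Lehrer \cite{GL} then gives quasi-heredity, and reduces semisimplicity to a question about Gram determinants. Quasi-heredity also falls under a general theorem of Boltje and Danz \cite{BD}. In characteristic zero Mori \cite{Mori} decomposes the interpolation categories of wreath products into copies of Deligne's categories \cite{Deligne}, which reduces semisimplicity for $\delta\notin\N_0$ to the case $l=1$; see also \cite{FM}. For $l=2$ this semisimplicity is proved in \cite{ABKMP} by Gram matrices, combinatorial identities and Frobenius reciprocity.

Our approach is direct. A propagating part with $i$ vertices in each row is replaced by a single line of `charge' $i$. For a charged set $Y$, the elements $A^{xy}$ that join two lines are commuting idempotents, so
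\[
f_Y=\prod_{\{x,y\}\subseteq Y}(1-A^{xy})
\]
is idempotent. It defines a projective module whose standard filtration can be read off from its basis. The maps from this projective to a standard module are described by injections of charged sets. These two observations give the highest weight property and unitriangularity together. On the same injections, removing a line is computed by a Jucys--Murphy element of a symmetric group. This gives semisimplicity.

The ingredients have precedents. Charged diagrams are a special case of Mori's diagrams \cite[Remark 4.25]{Mori}, and the invariance of $m_1,\dots,m_{l-1}$ on blocks is implicit in his decomposition. The idempotent $f_Y$ is M\"obius inversion on set partitions, familiar for $l=1$ (cf.\ \cite{MW,Deligne}). Passing to a smallest object on which a module is nonzero is the usual lowest weight argument, as in \cite{SS,BV}. Content conditions for maps between standard modules of the ordinary partition algebra appear in \cite{DW}. What we contribute is the short argument assembled from these, in particular Lemma~\ref{le:JM} and its use. We know of no earlier statement of the exact semisimplicity criterion for fixed $n$ and $l\geq2$.

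\medskip\noindent\textbf{Overview:}
Charged diagrams and the idempotents are set up in \S\ref{s:cat}, and standard modules in \S\ref{s:std}. The theorems are proved in \S\S\ref{s:glob}--\ref{s:branch}. The Appendix checks that our standard modules are those of \cite{AMM}. We use no result of \cite{AMM}. Apart from textbook facts on finite-dimensional algebras, we quote only the facts on symmetric groups in (\ref{pa:sym}).

The main Theorems of \cite{AMM} are recovered as follows.

\smallskip\noindent
Theorem~\ref{th:tower}: $P^l_{n-l}$ is an idempotent subalgebra of $P^l_n$, and localisation and globalisation respect standard modules.

\noindent
Theorem~\ref{th:hw}(I),(II): over $\C$, with $\delta\neq0$, the decomposition matrix is unitriangular with respect to $r_{\mathbf m}$.

\noindent
Theorem~\ref{th:hw}(III): in the same setting $P^l_n$-mod is a highest weight category.

\noindent
Theorem~\ref{th:ss}: outside an explicit finite set of values of $\delta$, the algebra is split semisimple and the standard modules are its simple modules. Hence there is a modular system.

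\noindent
Theorem~\ref{th:branch}: restrictions of standard modules have explicit standard filtrations.

\medskip
Remark: We say `charge' rather than `colour' to avoid confusion with the coloured partition algebras of \cite{Orellana}.

\section{Charged partition categories}\label{s:cat}

\subsection{Diagrams and half-diagrams}

\para
A \emph{charged set} is a finite set $Y$ with a map $Y\to\Z/l$. Points of charge $0$ are \emph{neutral}. The \emph{type} of $Y$ is $(m_1,\dots,m_l)$, where $m_i$ counts the points of charge $i$; thus $m_l$ counts the neutral points. The charge-preserving permutations form the group $S_Y\cong S_{m_1}\times\dots\times S_{m_l}$. We write $n$ for the set $\{1,\dots,n\}$ with all charges $1$.

A \emph{diagram} with top row $X$ and bottom row $Y$ is a set partition of $X\sqcup Y$ in which each part has the same total charge in the two rows. Let $\cP(X,Y)$ be the free $K$-module on these diagrams. The product $\cP(X,Y)\times\cP(Y,Z)\to\cP(X,Z)$ is that of the partition category: stack the diagrams, erase the middle row, and replace each component lying wholly in that row by a factor $\delta$. A component has the same total charge in all three rows, so the product is well defined. We have $P^l_n=\cP(n,n)$. Exchanging the rows gives an anti-involution $p\mapsto p^*$.

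\para
A diagram is \emph{separated} if no two bottom points lie in the same part. It is a \emph{half-diagram} if, in addition, no bottom point is a singleton part. Note that a singleton part is always neutral.

There are two kinds of \emph{contraction} $c\in\cP(Y',Y)$ of $Y$, both with $|Y'|=|Y|-1$. The first joins two points $x\neq y$ of $Y$ to one new point carrying the sum of their charges. The second, written $d_y$, has $Y'=Y\setminus y$ for a neutral point $y$, which it leaves as a singleton. Both are the identity on the other points. For the first kind we write $A^{xy}=c^*c$; this is $1_Y$ with the lines at $x$ and $y$ joined.

We call $Y$ a \emph{retract} of $n$ if $u'u=1_Y$ for some $u\in\cP(n,Y)$ and $u'\in\cP(Y,n)$.

\begin{lemma}\label{le:half}
{\rm(I)} The span of the non-separated diagrams is closed under left multiplication. So is the span of the diagrams that are not half-diagrams.

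\noindent{\rm(II)} If $X\neq\emptyset$, every diagram $p\in\cP(X,Y)$ that is not a half-diagram has the form $p'c^*c$, with $c$ a contraction of $Y$.

\noindent{\rm(III)} The half-diagrams in $\cP(Y,Y)$ are the elements of $S_Y$.

\noindent{\rm(IV)} There is a half-diagram in $\cP(n,Y)$ if and only if the type of $Y$ lies in $\gamma^{l,n}$. In that case $Y$ is a retract of $n$, provided $Y\neq\emptyset$ or $\delta$ is invertible.
\end{lemma}

\begin{proof}
(I) Left multiplication cannot disconnect two bottom points, and does not affect a bottom singleton.

(II) If $p$ joins $x,y\in Y$ then $p=pA^{xy}$. If $y\in Y$ is a singleton then $p=p'd_y^*d_y$, where $p'$ is obtained by adding $y$ to a part that meets $X$.

(III) Each of the $|Y|$ bottom points needs a top point of its own.

(IV) In a half-diagram, a bottom point of charge $i\in\{1,\dots,l\}$ is joined to a number of top points lying in $i+l\N_0$. The parts missing $Y$ have sizes divisible by $l$. This gives the first claim. If a half-diagram $u$ has $j$ parts missing $Y$, then $u^*u=\delta^j1_Y$. When $Y\neq\emptyset$ we can merge these into a part meeting $Y$, so that $j=0$.
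\end{proof}

\subsection{Idempotents}

\para
A \emph{$\cP$-module} $M$ is a family of $K$-modules $M(X)$ with a bilinear, associative, unital action $\cP(X,Y)\times M(Y)\to M(X)$. The following is the usual idempotent truncation (cf.\ \cite[\S6.2]{Green}).

\begin{lemma}\label{le:retract}
Let $u\in\cP(n,Y)$ and $u'\in\cP(Y,n)$ satisfy $u'u=1_Y$, and let $g\in\cP(Y,Y)$ be idempotent. Then $e=ugu'$ is idempotent, and for every $\cP$-module $M$,
\[
P^l_ne\cong\cP(n,Y)g,\qquad eP^l_ne\cong g\cP(Y,Y)g,\qquad eM(n)\cong gM(Y).
\]
Hence $\cP(n,Y)g$ is a projective $P^l_n$-module, and $\Hom(\cP(n,Y)g,M(n))\cong gM(Y)$.
\end{lemma}

\begin{proof}
The maps are $a\mapsto au$, $a\mapsto u'au$ and $v\mapsto u'v$. Their inverses are obtained by exchanging $u$ and $u'$. Finally $\Hom(P^l_ne,M(n))\cong eM(n)$.
\end{proof}

\para
The $A^{xy}$ are commuting idempotents. So $f_Y=\prod(1-A^{xy})$, taken over the two-element subsets of $Y$, is an idempotent. It commutes with $S_Y$, and $f_YA^{xy}=A^{xy}f_Y=0$.

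\begin{lemma}\label{le:f}
{\rm(I)} Let $p\in\cP(X,Y)$ be a diagram. If $p$ is not separated then $pf_Y=0$. In all cases $pf_Y\equiv p$ modulo non-separated diagrams.

\noindent{\rm(II)} For a neutral point $y\in Y$ we have $d_yf_Y=f_{Y\setminus y}\,d_y\bigl(1-\sum_{x\neq y}A^{xy}\bigr)$.
\end{lemma}

\begin{proof}
(I) For the first claim write $p=pA^{xy}$. For the second expand $f_Y$.

(II) For $x,x'\neq y$ we have $d_yA^{xx'}=A^{xx'}d_y$. Therefore $d_yf_Y=f_{Y\setminus y}\,d_y\prod_{x\neq y}(1-A^{xy})$. Since $A^{xy}A^{x'y}=A^{xx'}A^{xy}$, the terms of degree at least two in this product are killed by $f_{Y\setminus y}\,d_y$.
\end{proof}

\section{Standard modules over the ground ring}\label{s:std}

\subsection{Aside on symmetric groups}

\para\label{pa:sym}
We need the following classical facts about the Specht modules $\Sp_\lambda$, $\lambda\vdash m$.
\begin{itemize}
\item[(S1)] If $m!\neq0$ in a field $k$, then $kS_m$ is split semisimple and the $\Sp_\lambda$ are its simple modules \cite{James}.
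\item[(S2)] Over $\Q$, every constituent $\Sp_\lambda$ of the permutation module on $m'$-tuples of distinct points has at most $m'+1$ rows (Young's rule \cite{James}). The eigenvalues of $\sum_{i<m}(i\,m)$ on $\Sp_\lambda$ are the contents, column minus row, of the removable boxes of $\lambda$ \cite{Murphy}.
\item[(S3)] Over any commutative ring, the restriction of $\Sp_\lambda$ to $S_{m-1}$ has a Specht filtration with one factor for each way of removing a box. The module induced to $S_{m+1}$ has one with a factor for each way of adding a box \cite{Peel,James,Mathas}.
\end{itemize}

\subsection{The construction}

\para
Let $Q(X,Y)$ be the quotient of $\cP(X,Y)$ by the span of the non-separated diagrams. Let $V(X,Y)$ be its quotient by the span of all diagrams that are not half-diagrams. By Lemma~\ref{le:half}(I), $Q(-,Y)$ and $V(-,Y)$ are $\cP$-modules, with a commuting right action of $S_Y$. This group permutes the half-diagrams freely, so $V(X,Y)$ is a free $KS_Y$-module.

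Fix one charged set of each type, and let $Y_\mu$ be the one with the type of $\mu$. Let $\Sp_\mu$ be the outer tensor product of the $\Sp_{\mu^i}$. The \emph{standard module} is
\[
\Delta^n_\mu=V(n,Y_\mu)\otimes_{KS_{Y_\mu}}\Sp_\mu .
\]
It is $K$-free, and is obtained by base change from $\Z[\delta]$. It is zero unless $\mu\in\Lambda^{l,n}$.

\para
Let $I(Y,Z)$ be the set of charge-preserving injections $\iota:Z\to Y$ that miss only neutral points. Regard $\iota$ as the half-diagram with parts $\{\iota(z),z\}$ and with the missed points as singletons.

\begin{lemma}\label{le:inj}
The map $v\mapsto f_Yv$ is an isomorphism of $S_Y$-$S_Z$-bimodules
\[
KI(Y,Z)\longrightarrow f_YV(Y,Z).
\]
\end{lemma}

\begin{proof}
The elements of $I(Y,Z)$ are exactly the half-diagrams that join no two top points. By the flip of Lemma~\ref{le:f}(I), $f_Y$ kills the other half-diagrams, and $f_Y\iota\equiv\iota$ modulo their span.
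\end{proof}

\section{Localisation and globalisation}\label{s:glob}

\para
Use primes for bottom points. For $n>l$ let $u\in\cP(n,n-l)$ have parts $\{1,\dots,l+1,1'\}$ and $\{l+i,i'\}$, $i\geq2$. For $n\geq l$ let $t\in\cP(n,n-l)$ have parts $\{1,\dots,l\}$ and $\{l+i,i'\}$, $i\geq1$. Then $u^*u=1$ and $t^*t=\delta$. The elements $W_b=uu^*$ and $W=tt^*$ are those used in \cite{AMM}. Their mirror images are conjugate to them by a permutation, and need no separate treatment.

\begin{theorem}\label{th:tower}
Let $e=W_b$ with $n>l$, or let $e=\delta^{-1}W$ with $n\geq l$ and $\delta$ invertible.

\noindent{\rm(I)} We have $eP^l_ne\cong P^l_{n-l}$ and $e\Delta^n_\mu\cong\Delta^{n-l}_\mu$.

\noindent{\rm(II)} Let $\mu\in\Lambda^{l,n-l}$, and suppose that $Y_\mu\neq\emptyset$ or $\delta$ is invertible. Then
\[
P^l_ne\otimes_{P^l_{n-l}}\Delta^{n-l}_\mu\cong\Delta^n_\mu .
\]
\end{theorem}

\begin{proof}
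(I) is Lemma~\ref{le:retract} with $Y=n-l$ and $g=1$. That lemma also identifies $P^l_ne$ with $\cP(n,n-l)$.

(II) Put $Z=Y_\mu$. By Lemma~\ref{le:half}(IV) we have $s's=1_Z$ for some $s\in\cP(n-l,Z)$ and $s'\in\cP(Z,n-l)$. So the multiplication map
\[
\cP(n,n-l)\otimes_{P^l_{n-l}}\cP(n-l,Z)\longrightarrow\cP(n,Z)
\]
has inverse $p\mapsto ps'\otimes s$. Let $N\subseteq\cP(Z,Z)$ be spanned by the diagrams outside $S_Z$. By Lemma~\ref{le:half}(I)--(III), $V(X,Z)=\cP(X,Z)/\cP(X,Z)N$ for $X=n$ and $X=n-l$. (If $n=l$ then $Z$ is empty and this is trivial.) Now factor out the action of $N$ on both sides and tensor with $\Sp_\mu$.
\end{proof}

\para
Remark. For $n>l$ and any $\delta$ we have $t^*u=u^*t=1$, so $t^*P^l_nt=P^l_{n-l}$. Hence $a\mapsto tat^*$ identifies $WP^l_nW$ with $P^l_{n-l}$ under the rescaled product $\delta ab$. This is the sense in which we read the non-unital isomorphism $WP^l_nW\cong\delta P^l_{n-l}$ of \cite{AMM}. For $n=l$ it needs $\delta$ invertible, since $WP^l_lW=\delta KW$.

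\section{Decomposition matrices and quasi-heredity}\label{s:hw}

\para
In this section and the next, $K=k$ is a field of characteristic $0$ or greater than $n$. Labels lie in $\Lambda^{l,n}$, and $\Delta_\mu=\Delta^n_\mu$. Write
\[
\mu\sqsubset\nu \quad\text{if}\quad |\mu^i|=|\nu^i| \text{ for all } i<l, \text{ and } |\mu^l|<|\nu^l| .
\]

\begin{theorem}\label{th:hw}
Suppose that $\delta\neq0$ or $l\nmid n$.

\noindent{\rm(I)} Each $\Delta_\mu$ has a simple head $L_\mu$, and has endomorphism ring $k$. The $L_\mu$ form a complete set of pairwise non-isomorphic simple modules.

\noindent{\rm(II)} We have $[\Delta_\mu:L_\mu]=1$. Every other composition factor $L_\nu$ of $\Delta_\mu$ has $\mu\sqsubset\nu$.

\noindent{\rm(III)} The projective cover $P_\mu$ of $L_\mu$ maps onto $\Delta_\mu$, with kernel filtered by modules $\Delta_\nu$ with $\nu\sqsubset\mu$.

Thus $P^l_n$-mod is a highest weight category, with standard modules $\Delta_\mu$, for every order that refines the opposite of $\sqsubset$.
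\end{theorem}

\begin{proof}
Every charged set with type in $\gamma^{l,n}$ is a retract of $n$, by Lemma~\ref{le:half}(IV). For $Y=Y_\mu$ choose an idempotent $e_\mu$ with $\Sp_\mu\cong kS_Ye_\mu$. Then $\Delta_\mu=V(n,Y)e_\mu$ is a quotient of $Q_\mu=Q(n,Y)e_\mu$. By (S1), $V(n,Y)$ and $Q(n,Y)$ are direct sums of copies of the $\Delta_\nu$ and the $Q_\nu$ respectively, with $Y_\nu=Y$.

Lemma~\ref{le:f}(I) gives $Q_\mu\cong\cP(n,Y)f_Ye_\mu$. So $Q_\mu$ is projective by Lemma~\ref{le:retract}. That lemma and Lemma~\ref{le:inj} also give
\[
\Hom(Q_\nu,\Delta_\mu)\cong e_\nu\,kI(Y_\nu,Y_\mu)\,e_\mu .
\]
The set $I(Y_\nu,Y_\mu)$ is $S_{Y_\mu}$ if the types agree. Otherwise it is empty unless $\mu\sqsubset\nu$. Hence
\begin{equation}\label{eq:hom}
\Hom(Q_\mu,\Delta_\mu)\cong k,\qquad
\Hom(Q_\nu,\Delta_\mu)=0\ \text{ unless }\nu=\mu\text{ or }\mu\sqsubset\nu .
\end{equation}

(I), (II). By \eqref{eq:hom}, $\Delta_\mu$ has endomorphism ring $k$. Moreover, in a decomposition of $Q_\mu$ into indecomposables exactly one summand $P_\mu$ has a nonzero map to $\Delta_\mu$. This summand maps onto $\Delta_\mu$, which therefore has a simple head $L_\mu$ with projective cover $P_\mu$. Now $[\Delta_\mu:L_\nu]\leq\dim\Hom(Q_\nu,\Delta_\mu)$. So \eqref{eq:hom} gives the stated multiplicities, and shows that the $L_\mu$ are pairwise non-isomorphic.

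Let $L$ be any simple module. Choose a nonzero homomorphism $\phi:\cP(n,Y)\to L$ with $|Y|$ minimal; one exists for $Y=n$. For each contraction $c$ of $Y$, the homomorphism $p\mapsto\phi(pc)$ is zero by minimality. By Lemma~\ref{le:half}(II), $\phi$ factors through $V(n,Y)$. So $L$ is a quotient of a standard module.

(III). Put $Y=Y_\mu$ and $Q=Q(n,Y)$. Let $Q^j\subseteq Q$ be the submodule spanned by the diagrams with at least $j$ bottom singletons. With $T$ running over the sets of $j$ neutral points of $Y$, deleting the singletons gives
\[
Q^j/Q^{j+1}\cong\bigoplus_T V(n,Y\setminus T).
\]
Also $Q^j$ is a quotient of $\bigoplus_TQ(n,Y\setminus T)$. By \eqref{eq:hom} it has no nonzero map to $Q^i/Q^{i+1}$ for $i<j$, and hence none to $Q/Q^j$. So the projection of $Q$ onto its summand $P_\mu$ preserves every $Q^j$.

It follows that $(P_\mu\cap Q^j)/(P_\mu\cap Q^{j+1})$ is a direct summand of $Q^j/Q^{j+1}$. Standard modules are indecomposable by (I). By the Krull--Schmidt theorem, for $j\geq1$ this summand is a direct sum of modules $\Delta_\nu$ with $\nu\sqsubset\mu$. Finally, $P_\mu\cap Q^1$ is the kernel of $P_\mu\to\Delta_\mu$.
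\end{proof}

\para\label{pa:orders}
Two orders on types are used in \cite{AMM}. For unitriangularity, types are compared by $r_{\mathbf m}$. For the highest weight property, $\mathbf m'<\mathbf m$ means that $\mathbf m'-\mathbf m$ is a nonempty sum of vectors $v_{ij}=\epsilon_{i+j}-\epsilon_i-\epsilon_j$, where the $\epsilon_i$ are unit vectors indexed modulo $l$; the highest weight order is the opposite one. If $\mu\sqsubset\nu$, the type of $\mu$ is that of $\nu$ plus a positive multiple of $v_{ll}=-\epsilon_l$, so it is smaller in both orders. Theorem~\ref{th:hw} therefore contains both results.

\section{On semisimplicity}\label{s:ss}

\para
For a neutral point $y\in Y$ let $J_y=\sum_x(x\,y)\in kS_Y$, where $x$ runs over the other neutral points. Let $\pi_y:kI(Y,Z)\to kI(Y\setminus y,Z)$ be the linear map that keeps the injections missing $y$ and kills the others.

\begin{lemma}\label{le:JM}
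For $v\in kI(Y,Z)$ we have, in $V(Y\setminus y,Z)$,
\[
d_yf_Yv=f_{Y\setminus y}\,\pi_y\bigl((\delta-|Z|-J_y)v\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:f}(II) it suffices to check, for $\iota\in I(Y,Z)$, that
\[
d_y\iota-\sum_{x\neq y}d_yA^{xy}\iota=\pi_y\bigl((\delta-|Z|-J_y)\iota\bigr).
\]
Note that $(x\,y)\iota$ misses $y$ exactly when $\iota$ misses $x$.

Suppose $\iota$ misses $y$. Then $d_y\iota=\delta\iota$ and each $d_yA^{xy}\iota=\iota$, while $\pi_y(J_y\iota)=(|Y|-|Z|-1)\iota$. Both sides equal $(\delta-|Y|+1)\iota$.

Suppose $y=\iota(z)$. Then $d_y\iota=0$, because $z$ becomes a singleton. If $x$ is in the image of $\iota$ then $d_yA^{xy}\iota=0$, because two points of $Z$ are joined. Otherwise $d_yA^{xy}\iota=(x\,y)\iota$. Both sides equal $-\sum_x(x\,y)\iota$, summed over the points $x$ missed by $\iota$.
\end{proof}

\para
Let $E\subseteq k$ be the image of the set of integers $d$ with $a\leq d\leq b$, where
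\[
a=\begin{cases}0&\text{if }l\mid n,\\ 1&\text{otherwise,}\end{cases}
\qquad
b=\begin{cases}2n-2&\text{if }l=1,\\ n-l&\text{if }l\geq2.\end{cases}
\]

\begin{theorem}\label{th:ss}
{\rm(I)} If $\delta\notin E$ then $P^l_n$ is split semisimple, and the $\Delta_\mu$ form a complete set of pairwise non-isomorphic simple modules.

\noindent{\rm(II)} If $l\geq2$ and $\delta\in E$ then $P^l_n$ is not semisimple.
\end{theorem}

\begin{proof}
(I) Put $Z=Y_\mu$, and let $U$ be a nonzero submodule of $\Delta_\mu=V(n,Z)e_\mu$. We show that $U=\Delta_\mu$. The spaces $U(X)=\cP(X,n)U$ form a $\cP$-submodule of $V(-,Z)e_\mu$, with $U(n)=U$. Choose $Y$ with $U(Y)\neq0$ and $|Y|$ minimal.

Some diagram $p\in\cP(n,Y)$ has $p^*U\neq0$. By minimality and Lemma~\ref{le:half}(II) it is a half-diagram, so the type of $Y$ lies in $\gamma^{l,n}$. Again by minimality, every contraction of $Y$ kills $U(Y)$. In particular every $A^{xy}$ does, so $f_Y$ acts on $U(Y)$ as the identity. By Lemma~\ref{le:inj}, $U(Y)=f_YB$ for a nonzero $S_Y$-submodule $B\subseteq kI(Y,Z)$.

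Suppose $|Y|>|Z|$. Every injection then misses a point, so $\pi_yB\neq0$ for some neutral $y$. On the other hand $d_yU(Y)=0$, so Lemmas~\ref{le:JM} and~\ref{le:inj} give
\[
\pi_y\bigl((\delta-|Z|-J_y)B\bigr)=0 .
\]
Thus $\delta-|Z|-J_y$ does not map $B$ onto itself. In other words, \emph{$\delta-|Z|$ is an eigenvalue of $J_y$ on $kI(Y,Z)$.}

This already leaves only finitely many possibilities for $\delta$. To locate them, let $Y$ and $Z$ have $m$ and $m'$ neutral points. By (S2) the integer matrix $J_y$ has all its eigenvalues among $-m',\dots,m-1$, over $\Q$ and hence over $k$. So $\delta$ is the image of an integer $d$ with
\[
|Z|-m'\;\leq\; d\;\leq\;|Z|+m-1\;\leq\;|Y|+m-2 .
\]
The total charge of $Z$ is $n$ modulo $l$, so $|Z|-m'\geq a$. Since the type of $Y$ lies in $\gamma^{l,n}$, we have $|Y|+(l-1)m\leq n$. Together with $1\leq m\leq n$ this gives $|Y|+m-2\leq b$. Hence $\delta\in E$, a contradiction.

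So $|Y|=|Z|$, and we may take $Y=Z$. Now $U(Z)$ is a nonzero submodule of the simple module $V(Z,Z)e_\mu=kS_Ze_\mu$, and so contains $e_\mu$. Hence $U\supseteq\cP(n,Z)U(Z)=\Delta_\mu$.

By Theorem~\ref{th:hw}(I), the $\Delta_\mu$ are therefore the simple modules, each with endomorphism ring $k$. It remains to count dimensions. The parts of a diagram in $P^l_n$ that meet both rows form a charged set, each charged by its number of top points. If this set has the type of $Y$, the diagram equals $pq^*$ for exactly $|S_Y|$ pairs of half-diagrams $p,q\in\cP(n,Y)$, one for each labelling of these parts by $Y$. Every pair arises in this way. Summing over one $Y$ of each type, and using freeness over $kS_Y$, we get
\[
\dim P^l_n=\sum_Y\frac{(\dim V(n,Y))^2}{|S_Y|}=\sum_\mu(\dim\Delta_\mu)^2 .
\]
By Wedderburn's theorem the radical is zero.

(II) If $\delta=0$ and $l\mid n$, the diagrams with no part meeting both rows span a nonzero ideal of square zero. Otherwise $\delta=d$ with $1\leq d\leq n-l$. Partition $\{1,\dots,n\}$ into one part of size $l$ and $d$ other parts. Let $Y$ be the set of parts, charged by size, and let $\iota:Z\to Y$ be the inclusion of the non-neutral points. Then $Z\neq Y$ and $\delta=|Y|-1$.

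The nonzero vector $v=f_Y\iota$ is killed by every $A^{xy}$ and, by Lemma~\ref{le:JM}, by every $d_y$. By Lemma~\ref{le:half}(II), $p\mapsto pv$ defines a homomorphism $V(n,Y)\to V(n,Z)$. It is nonzero because $Y$ is a retract of $n$. If $P^l_n$ were semisimple, these two modules would have no common composition factor, by Theorem~\ref{th:hw}(I).
\end{proof}

\para
An indeterminate $\delta$ does not lie in $E$. So, over the field of fractions of any integral domain containing $\Z[\delta]$, the algebra is split semisimple and the integral modules $\Delta^n_\mu$ pass to a complete set of simple modules. In particular $\C[\delta]$, $\C(\delta)$ and any specialisation to $\C$ form the modular system of \cite{AMM}.

\para
Example. Let $l=2$ and $n=3$, so that $E=\{1\}$. In (II), $Y$ has one point of each charge. At $\delta=1$ we obtain a nonzero map $\Delta_{((1),(1))}\to\Delta_{((1),\emptyset)}$, in agreement with the Gram matrix computation in \cite{AMM}.

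\para
Remark. The contravariant forms of \cite{AMM} were not needed, but they are easily written down over $K$. Put $\langle p\otimes s,q\otimes s'\rangle=\langle s,[p^*q]s'\rangle$. Here $[p^*q]$ is the image of $p^*q$ in $V(Y_\mu,Y_\mu)=KS_{Y_\mu}$, and the right side uses the invariant form on $\Sp_\mu$. This is well defined by Lemma~\ref{le:half}(I) and its flip. For $\delta\notin E$ it is nonzero (take $p=q=u$ as in the proof of Lemma~\ref{le:half}(IV)), and so non-degenerate because $\Delta_\mu$ is simple.

\section{Branching rules for $P^l_n\hookrightarrow P^l_{n+1}$}\label{s:branch}

\para
Let $K$ be arbitrary again. Embed $P^l_n$ in $P^l_{n+1}$ by adding a line at a new top point $\bullet$. Write $\add_i\mu$ and $\rem_i\mu$ for the lists of tuples obtained by adding a box to, or removing a box from, $\mu^i$. Indices are read modulo $l$, and repetitions in composite lists are counted. Recall that $\Delta^n_\nu=0$ for $\nu\notin\Lambda^{l,n}$.

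\begin{theorem}\label{th:branch}
For $\mu\in\Lambda^{l,n+1}$ there is an exact sequence of $P^l_n$-modules
\[
0\to M'\to\Res\Delta^{n+1}_\mu\to M''\to0
\]
in which $M'$ and $M''$ are filtered by modules $\Delta^n_\nu$. For $M'$ the labels $\nu$ run through $\rem_1\mu$ and the lists $\add_{i-1}\rem_i\mu$, $1\leq i\leq l$. For $M''$ they run through $\add_{l-1}\mu$, with one further label $\nu=\mu$ when $l=1$.
\end{theorem}

\begin{proof}
For $z\in Z$ let $V_z(Z)$ be the quotient of $Q(n,Z)$ by the span of the diagrams with a bottom singleton other than $z$. If $z$ is not neutral then $V_z(Z)=V(n,Z)$. If $z$ is neutral, the diagrams in which it is a singleton span a submodule, giving
\begin{equation}\label{eq:ses}
0\to V(n,Z\setminus z)\to V_z(Z)\to V(n,Z)\to0 .
\end{equation}

Put $Y=Y_\mu$. For $y\in Y$ let $R_y\subseteq V(n+1,Y)$ be spanned by the half-diagrams that join $\bullet$ to $y$. This is a $P^l_n$-submodule; put $R=\bigoplus_yR_y$. Let $Y^y$ be $Y$ with the charge of $y$ lowered by $1$, and let $Y^+$ be $Y$ with a new point $z$ of charge $-1$. Then
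\[
R_y\cong V_y(Y^y),\qquad V(n+1,Y)/R\cong V_z(Y^+).
\]
The first map deletes $\bullet$. The second moves $\bullet$ to the bottom row and renames it $z$. Both are bijections on bases, and commute with stacking a diagram on the other $n$ top points. They also commute with $S_{Y\setminus y}$ and $S_Y$ respectively.

Set $M'=R\otimes_{KS_Y}\Sp_\mu$ and $M''=V_z(Y^+)\otimes_{KS_Y}\Sp_\mu$. All the right modules involved are free over the relevant group algebras, so tensoring preserves our exact sequences and filtrations.

The group $S_Y$ permutes transitively the $R_y$ with $y$ of a given charge $i$. If there is such a $y$, they contribute to $M'$ the summand $V_y(Y^y)\otimes_{KH}\Res_H\Sp_\mu$, where $H=S_{Y\setminus y}$. For $i\neq1$ this summand is
\[
V(n,Y^y)\otimes_{KS_{Y^y}}\Ind_H^{S_{Y^y}}\Res_H\Sp_\mu ,
\]
and (S3) gives the labels $\add_{i-1}\rem_i\mu$. For $i=1$, by \eqref{eq:ses}, it has this module as a quotient, with kernel $V(n,Y\setminus y)\otimes_{KH}\Res_H\Sp_\mu$. The kernel gives the labels $\rem_1\mu$.

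Likewise $M''$ maps onto $V(n,Y^+)\otimes_{KS_{Y^+}}\Ind_{S_Y}^{S_{Y^+}}\Sp_\mu$, which gives the labels $\add_{l-1}\mu$. The kernel is zero unless $z$ is neutral, that is, unless $l=1$. In that case it is $\Delta^n_\mu$ by \eqref{eq:ses}.
\end{proof}

\appendix
\section*{Appendix}
\section{Comparison of standard modules}

Write $P=P^l_n$, and let $Y$ have type $\mathbf m\in\gamma^{l,n}$. The definition in \cite{AMM} uses a diagram $a^{\mathbf m}=hh^*$. Here $h\in\cP(n,Y)$ is a half-diagram joining each point of charge $i\in\{1,\dots,l\}$ to exactly $i$ top points, with its other parts of size $l$. Using the order in (\ref{pa:orders}), one sets $I^{<\mathbf m}=\sum_{\mathbf m'<\mathbf m}Pa^{\mathbf m'}P$. The standard module is then $(P/I^{<\mathbf m})a^{\mathbf m}\otimes_{KS_Y}\Sp_\mu$, where $S_Y$ permutes the propagating lines of $a^{\mathbf m}$. The following shows that it equals our $\Delta^n_\mu$.

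\begin{lemma}
For any $K$ and $\delta$, the map $p\mapsto ph^*$ induces an isomorphism of $P$-$KS_Y$-bimodules $V(n,Y)\cong(P/I^{<\mathbf m})a^{\mathbf m}$.
\end{lemma}

\begin{proof}
Given a diagram $p\in\cP(n,Y)$, form $ph^*$, and merge the parts of $h^*$ that miss $Y$ into the part containing the top point $1$. The result $q$ satisfies $qh=p$. Thus $Ph=\cP(n,Y)$. The map $p\mapsto ph^*$ sends distinct diagrams to distinct diagrams, so it identifies $\cP(n,Y)$ with $Pa^{\mathbf m}$, compatibly with both actions.

If $p$ is not a half-diagram, it factors through a contraction $c\in\cP(Y',Y)$. The type $\mathbf m'$ of $Y'$ is $\mathbf m+v_{ij}$ for some $i,j$. It lies in $\gamma^{l,n}$, since $r_{\mathbf m}-r_{\mathbf m'}\in\{0,l\}$. By the previous paragraph and its flip, $ph^*\in\cP(n,Y')\cP(Y',n)=Pa^{\mathbf m'}P\subseteq I^{<\mathbf m}$.

If $p$ is a half-diagram, then $ph^*$ has $|Y|$ parts meeting both rows. The ideal $I^{<\mathbf m}$ lies in the span of the diagrams with fewer such parts, because each $v_{ij}$ has coordinate sum $-1$. So the images of the half-diagrams remain independent in the quotient.
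\end{proof}

\end{document}
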